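\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\field}{\mathbf{k}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\pdint}{\pd_{\mathrm{int}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{pbm}[theorem]{Problem}

\title[Short resolutions of multiparameter persistence modules]{The complexity of short relative resolutions of multiparameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

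\begin{document}

\begin{abstract}
Lebovici, Lerch and Oudot asked whether one can decide efficiently if an $n$-parameter persistence module has a resolution of length at most $k$ relative to a given collection of intervals. For the collection of all intervals we show that this problem is coNP-complete for every $n\geq 3$ and every $k\geq 1$. It is even NP-hard to distinguish length at most $1$ from length at least $N^{1/2-\varepsilon}$, where $N$ is the number of generators and relations, and interval covers cannot be computed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$. In contrast, for upsets and for intervals with a bounded number of sources, we show that minimal resolutions of bounded length have polynomial size and can be detected and computed in polynomial time, although these collections are exponentially large.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
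A persistence module over $\RRR^n$ with $n\geq 2$ is usually not a direct sum of interval modules, but it can be resolved by such sums. One fixes a collection $\II$ of intervals containing the principal upsets, and treats the corresponding interval modules as projective objects~\cite{BBH1}. The intervals appearing in the minimal resolution of a module $M$, counted with alternating signs, form a \emph{signed barcode} of $M$~\cite{BOO}. Larger collections allow more shapes of bars. The collections that have been proposed include hooks and rectangles~\cite{BOO}, upsets~\cite{Miller}, single-source intervals~\cite{BBH1}, and all intervals~\cite{AENY}.

These invariants are only useful in practice if they can be computed. Lebovici, Lerch and Oudot isolated the following decision problem. We write $\pd_\II M$ for the least length of a resolution of $M$ relative to $\II$.

\begin{pbm}[{\cite[Problem~1]{LLO}}]\label{pbm:main}
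Fix $n$, $\II$ and $k$. Is there an efficient algorithm that takes a module $M$ over $\RRR^n$, specified by a finite presentation or by a simplicial multifiltration, and decides whether $\pd_\II M\leq k$?
\end{pbm}

They treat the case where $k=0$ and $\II$ consists of blocks, by showing that block-decomposability can be tested on cubes. The difficult collections are the upsets, the single-source intervals and all intervals. Each has exponentially many members on a finite grid, so one cannot afford to examine the possible bars one at a time.

\subsection{Our contributions}
We determine whether Problem~\ref{pbm:main} is solvable in polynomial time for each of the five collections above, every $n\geq 3$ and every $k\geq 1$, assuming $\mathrm P\neq\mathrm{NP}$ for the negative answer. The coefficient field is fixed, and is either finite or $\mathbb{Q}$. We write $N$ for the number of generators and relations of the input, and $\pdint$ for $\pd_\II$ when $\II$ consists of all intervals. The \emph{interval cover} of $M$ is the degree $0$ term of its minimal interval resolution.

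\begin{theorem}\label{thm:hard}
Let $n\geq 3$.
\begin{enumerate}
\item For every $k\geq 1$, deciding whether $\pdint M\leq k$ is $\mathrm{coNP}$-complete, for either form of input.
\item For every $0<\varepsilon<1/2$, it is $\mathrm{NP}$-hard to distinguish presentations with $\pdint M\geq N^{1/2-\varepsilon}$ from those with $\pdint M\leq 1$.
\item Unless $\mathrm{P}=\mathrm{NP}$, no algorithm lists the summands of the interval cover in time polynomial in the input length and the number of summands.
\item There is a family of modules with $\pdint M\leq 2$ whose interval covers have $2^{\Omega(\sqrt N)}$ non-isomorphic summands.
\end{enumerate}
\end{theorem}

In particular, unless $\mathrm P=\mathrm{NP}$, no local characterization that can be checked in polynomial time exists for interval resolutions of any positive length. Part~(3) shows that the obstacle to computing the resolution is not only the size of the output.

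The other collections behave in the opposite way. An interval $I$ has \emph{at most $s$ sources} if there are at most $s$ points of $I$ such that every point of $I$ lies above one of them. The case $s=1$ gives the single-source intervals.

\begin{theorem}\label{thm:easy}
Fix $n,s\geq 1$ and $k\geq 0$. Let $\II$ be the collection of upsets, of intervals with at most $s$ sources, of hooks, or of rectangles of $\RRR^n$. There is a deterministic polynomial-time algorithm that decides whether $\pd_\II M\leq k$ and, if so, computes the minimal $\II$-resolution of $M$ with its differentials. In particular, minimal $\II$-resolutions of length at most $k$ have polynomial size.
\end{theorem}

For hooks and rectangles this is routine, since a grid has polynomially many of them. The content of the theorem lies in the first two collections. We have not optimized the exponents. We also make no claim about the collection of all intervals when $n=2$, to which our hardness construction does not apply.

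\subsection{Related work}
The case $k=0$ of Problem~\ref{pbm:main} can be approached by local characterizations~\cite{BLO,LLO}, or by decomposing $M$, which takes polynomial time over a fixed finite field~\cite{CIK}; see also~\cite{DJK}. So the hypothesis $k\geq 1$ in Theorem~\ref{thm:hard} is needed.

For $k\geq 1$, the Koszul complexes of Chach\'olski, Guidolin, Ren, Scolamiero and Tombari~\cite{CGRST} and of Asashiba~\cite{Asashiba} compute relative Betti numbers at one interval at a time. Interval resolutions are finite over finite posets~\cite{AENY} and for finitely presented modules over $\RRR^n$~\cite{BDHS}. Irreducible morphisms between interval modules are described in~\cite{BBH2}, and Aoki~\cite{Aoki} studies the Ext groups between simple modules and the global dimension of the associated endomorphism algebra. Lemma~\ref{lem:koszul} below belongs to this circle of ideas, and the reductions of Section~\ref{sec:prelim} are versions of results in~\cite{AET,AT,BBH2,BDHS}. We claim no novelty for these tools, and prove them in the form we need.

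Kim, Kim and Lee~\cite{KKL} showed that generalized persistence diagrams can have super-polynomial size. Russold~\cite{Russold} proved hardness results for ordinary Betti numbers over general finite posets, with the homological degree as part of the input. In Theorem~\ref{thm:hard}(1), both the number of parameters and the degree are fixed.

The proof of Theorem~\ref{thm:easy} uses the multigraded module attached to a family of subspaces, which is familiar from Klyachko's work on toric bundles~\cite{Klyachko}. It also uses Yanagawa's squarefree modules~\cite{Yanagawa} and the standard technique of reduction modulo general linear forms.

\section{Background}

\subsection{Persistence modules and intervals}
A \emph{persistence module} over a poset $P$ is a functor from $P$ to vector spaces over the field $\field$. For $S\subseteq P$ we write $S^+$ and $S^-$ for the upset and the downset generated by $S$. A convex subset $I$ has an indicator module $\field_I$, which is the direct sum of the indicator modules of its connected components. An \emph{interval} is a non-empty convex connected subset. A \emph{hook} is a set of the form $a^+$, or $a^+\setminus b^+$ with $a<b$. A \emph{rectangle} is a product of intervals of the axes.

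We use three descriptions of morphisms, all immediate from the definitions.
\begin{itemize}
\item[(H1)] Let $V\subseteq U$ be upsets. Then $\Hom(\field_{U\setminus V},L)$ is the space of compatible families $(f_x\in L(x))_{x\in U}$ that vanish on $V$.
\item[(H2)] Let $U$ be an upset and $J$ an interval. Then $\Hom(\field_U,\field_J)$ has as a basis the indicator functions $1_C$ of those components $C$ of $U\cap J$ that are downsets of $U$.
\item[(H3)] Suppose that the spaces $L(x)$ lie in a common vector space and that the structure maps are inclusions. For an interval $J$, the space $\Hom(\field_J,L)$ is $\bigcap_{x\in J}L(x)$ if $J$ is an upset, and is zero otherwise.
\end{itemize}

\subsection{Relative resolutions}\label{sec:rel}
All collections $\II$ of intervals are assumed to contain the principal upsets. An \emph{$\II$-resolution} of $M$ is a complex
\[ \cdots\to X_1\to X_0\to M\to 0 \]
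in which each $X_i$ is a direct sum of modules $\field_I$ with $I\in\II$, and which becomes exact under $\Hom(\field_J,-)$ for every $J\in\II$. It is \emph{minimal} if each $X_i$ is a finite sum and every component $\field_I\to\field_I$ of a map $X_{i+1}\to X_i$ is zero. By the comparison theorem, a minimal resolution is a direct summand of every resolution. It is therefore unique up to isomorphism and has length $\pd_\II M$. We call the intervals occurring in it the \emph{bars} of $M$.

If $P$ is finite and $M$ is finite-dimensional, the minimal resolution is built as follows; see for instance~\cite{AENY,BBH1}. For each $I\in\II$, choose morphisms $\field_I\to M$ whose classes form a basis of
\begin{equation}\label{eq:cover}
\Hom(\field_I,M)\Big/\sum_{J\in\II,\ J\neq I}\Hom(\field_J,M)\circ\Hom(\field_I,\field_J).
\end{equation}
Together they give $X_0\to M$, and one continues with the kernel. By Yoneda's lemma, this amounts to taking a minimal projective resolution of the functor $\Hom(-,M)$ on the category of the modules $\field_I$, $I\in\II$.

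\subsection{Input and grids}\label{sec:input}
The input is a graded presentation matrix, or a finite multifiltered simplicial complex together with a homological degree. Grades are rational. Let $T_i$ be the set of $i$-th coordinates of the grades in the input, and put
\[ G=\prod_{i=1}^n T_i,\qquad \widehat G=\prod_{i=1}^n\bigl(T_i\cup\{-\infty\}\bigr). \]
Let $\pi\colon\RRR^n\to\widehat G$ send $x$ to the largest point of $\widehat G$ below $x$. We regard modules over $G$ as modules over $\widehat G$ by extension by zero. Then $M\cong\pi^*(M|_G)$. As $n$ is fixed, $\widehat G$ has polynomial size and $M|_G$ can be computed in polynomial time. Bars are output as subsets of the grid, which Lemma~\ref{lem:grid} justifies.

\section{Koszul complexes and interval resolutions}

Let $\Omega$ be a finite set. Consider a cube of vector spaces $F(S)$, $S\subseteq\Omega$, with commuting maps $F(S)\to F(S\setminus\{\omega\})$. Its \emph{Koszul complex} has $\bigoplus_{|S|=i}F(S)$ in degree $i$, with the usual alternating differential. If all maps in one direction $\omega$ are isomorphisms, this complex is the cone of an isomorphism, hence acyclic.

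\begin{defi}
Let $I$ be an interval of a finite poset. Put
\[ A_I=\max(I^-\setminus I),\qquad B=\max I,\qquad V=I^+\setminus I. \]
For $A\subseteq A_I$ and a module $L$, let $K_{I,A}(L)$ be the Koszul complex of the cube
\[ S\sqcup T\longmapsto \Hom\bigl(\field_{(I\cup S)^+\setminus(V\cup T)},\,L\bigr),\qquad S\subseteq A,\quad T\subseteq B. \]
In terms of (H1), the maps are restrictions in the directions of $A$ and inclusions in the directions of $B$.
\end{defi}

\begin{lem}\label{lem:koszul}
Let $X_\bullet$ be the minimal interval resolution of a finite-dimensional module $M$ over a finite poset.
\begin{enumerate}
\item We have $H_i(K_{I,A}(M))=0$ for all $i>\pdint M$.
\item The multiplicity of $\field_I$ in $X_i$ is $\dim H_i(K_{I,A_I}(M))$.
\end{enumerate}
\end{lem}
\begin{proof}
We first compute the homology of $K_{I,A}(\field_J)$ for an interval $J$. Fix $S\subseteq A$ and let $U=(I\cup S)^+$. By (H2), the complex in the directions of $B$ is a direct sum indexed by the components $C$ of $U\cap J$ that are downsets of $U$ and avoid $V$. The summand of $C$ equals $\field$ at the sets $T\subseteq B\setminus C$ and vanishes elsewhere. It is acyclic unless $B\subseteq C$, in which case it is $\field$ in degree $0$.

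If $B\subseteq C$, then $I\cup S\subseteq C$, because $C$ is a downset of $U$. So there is at most one such $C$. Any point of $J\cap V$ lies above a point of $I$ and would belong to $C$, so $J\cap V=\emptyset$. Thus $I$ is an upset of $J$ and $S\subseteq J$. Conversely, under these two conditions $U\cap J$ is connected, avoids $V$, and is a downset of $U$ by convexity of $J$.

It follows that $K_{I,A}(\field_J)$ is acyclic unless $I$ is an upset of $J$. In that case it has the homology of the cube equal to $\field$ at the sets $S\subseteq A\cap J$, with identity maps. This homology vanishes if $A\cap J\neq\emptyset$, and is $\field$ in degree $0$ otherwise.

Each term of $K_{I,A}(-)$ is exact on $X_\bullet\to M$. The double complex $K_{I,A}(X_\bullet)$ therefore gives
\[ H_i(K_{I,A}(M))\cong H_i\bigl(H_0K_{I,A}(X_\bullet)\bigr), \]
which proves (1).

Suppose that $I$ is a proper upset of $J$. As $J$ is connected, it contains a point $x\in I^-\setminus I$. By convexity it also contains the elements of $A_I$ above $x$. Hence $H_0K_{I,A_I}(\field_J)$ is $\field$ for $J=I$ and zero for all other $J$. The differentials of $H_0K_{I,A_I}(X_\bullet)$ vanish by minimality, which proves (2).
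\end{proof}

\subsection*{Outline of the proofs}
Section~\ref{sec:prelim} reduces both theorems to finite posets.

In Case 1 (Section~\ref{sec:hard}) we exploit the requirement that intervals be connected. We build a poset in which an interval joining the two ends must choose a literal in each clause of a given formula. We then write down a module and a candidate resolution of length $1$. The only intervals that can detect a failure of this resolution are those that make consistent choices. If one exists, Lemma~\ref{lem:koszul} finds homology in a degree as large as we like.

In Case 2 (Section~\ref{sec:easy}) connectedness plays no role. We turn relative resolutions into free resolutions over a polynomial ring with one variable for each grid point. When the length is at most $k$, all but $k+3$ variables can be eliminated without changing the total Betti numbers. This yields a polynomially long list that contains all the bars.

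\section{Preliminaries}\label{sec:prelim}

Let $E$ be a fully faithful linear functor from modules over a finite poset $P$ to modules over a poset $P'$. Let $\II$ and $\II'$ be collections of intervals in $P$ and $P'$. By the definitions, $E$ takes minimal $\II$-resolutions to minimal $\II'$-resolutions provided that:
\begin{itemize}
\item[(a)] for each $I\in\II$, we have $E(\field_I)\cong\field_{I'}$ for some $I'\in\II'$;
\item[(b)] for each $J\in\II'$, we have $\Hom(\field_J,E(-))\cong\Hom(\field_{J'},-)$ for some convex, possibly empty, set $J'\subseteq P$ whose components lie in $\II$.
\end{itemize}

\begin{lem}\label{lem:convex}
Extension by zero from a finite convex subset $Q$ of a poset preserves minimal interval resolutions.
\end{lem}
\begin{proof}
Full faithfulness and (a) are clear. A morphism from $\field_J$ to a module supported in $Q$ vanishes on $J\setminus Q$, hence also above this set. So (b) holds with $J'=J\setminus(J\setminus Q)^+$.
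\end{proof}

\begin{lem}\label{lem:grid}
Consider one of the collections in Theorems~\ref{thm:hard} and~\ref{thm:easy}. Let $P=\widehat G$ for the upsets, and $P=G$ otherwise. Then $\pi^*$ takes minimal resolutions relative to the collection of the same name in $P$ to minimal resolutions over $\RRR^n$.
\end{lem}
\begin{proof}
The fibres of $\pi$ are non-empty and directed. Moreover, if $g\geq\pi(x)$ then $g=\pi(y)$ for some $y\geq x$. These two facts show that $\pi^*$ is fully faithful and that preimages of intervals are intervals, and (a) follows. They also show that, for an upset $U\subseteq\RRR^n$, the set $\pi(U)$ is an upset, and compatible families of $\pi^*L$ on $U$ are the same as compatible families of $L$ on $\pi(U)$.

By (H1), for an interval $J\subseteq\RRR^n$ we get
\[ \Hom(\field_J,\pi^*L)\cong\Hom(\field_{J_1},L),\qquad J_1=\pi(J^+)\setminus\pi(J^+\setminus J). \]
This proves (b) for upsets. In the other cases $L$ is supported in $G$, and we may replace $J_1$ by $J'=J_1\setminus(J_1\setminus G)^+$ as above. This set is a downset of $\pi(J^+)$, so its components have at most $s$ sources if $J$ does. If $J$ is a hook or a rectangle, then $J_1$ is empty or of the same kind. In the latter case it has a minimum, and since $G$ is an upset of $\widehat G$, the set $J'$ is $J_1$ or empty.
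\end{proof}

The preimage of an interval of $G$ supports a finitely presented module. So Theorem~\ref{thm:hard} is unaffected if only finitely presented interval modules are allowed, as in~\cite{BDHS}.

\section{Case 1: $\II$ consists of all intervals}\label{sec:hard}

Let $\varphi$ be a formula in conjunctive normal form with $m$ clauses of three literals each, repetitions being allowed. We assume that $p\vee\neg p\vee\neg p$ is a clause for each variable $p$. Satisfiability remains NP-complete under this assumption. Theorem~\ref{thm:hard} rests on the following reduction.

\begin{prop}\label{prop:reduction}
Let $n\geq3$. Given $\varphi$ and $q\geq 3$, one can construct in time polynomial in $m$ and $q$ a presentation of a module $M$ over $\RRR^n$, with entries in $\{0,\pm1\}$ and with $N=O(qm(q+m))$, such that:
\begin{enumerate}
\item if $\varphi$ is unsatisfiable, then $\pdint M\leq 1$;
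\item if $\varphi$ is satisfiable, then $\pdint M\geq q-1$.
\end{enumerate}
\end{prop}

\subsection{The construction}
For later use we allow any $q\geq 1$ in this subsection and the next.

Let $Z$ be the vector space with a coordinate $z_0$ and a coordinate $z_\lambda$ for each literal $\lambda$. Let $Z'$ have one coordinate for each variable, and define
\[ \theta\colon Z\to Z',\qquad \theta(z)_p=z_p+z_{\neg p}-z_0. \]
Let $\Gamma\subseteq Z\oplus Z'$ be the graph of $\theta$. For a set $\Lambda$ of literals, put
\[ Z_\Lambda=\{z\in Z : z_\lambda=0\text{ for all }\lambda\in\Lambda\}. \]

\begin{lem}\label{lem:sat}
Suppose that $\Lambda$ meets every clause. Then $Z_\Lambda\cap\Ker\theta$ is a line if $\Lambda$ is the set of true literals of a satisfying assignment, and is zero otherwise.
\end{lem}
\begin{proof}
For each $p$, the set $\Lambda$ contains $p$ or $\neg p$. So for $z$ in the intersection, one of $z_p,z_{\neg p}$ is zero and the other is $z_0$. If $\Lambda$ contains two opposite literals, then $z_0=0$ and hence $z=0$. Otherwise $\Lambda$ defines a satisfying assignment, and $z_0$ can be chosen freely.
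\end{proof}

Put $r=q+m+1$. Let $Q\subseteq\ZZZ^3\times\{0\}\subseteq\ZZZ^n$ consist of the points
\[ w_{i,j}=(i,j,-i-j),\qquad u_{i,j}=(i,j,1-i-j),\qquad 0\leq i\leq 2r,\quad 0\leq j\leq 2. \]
These points have coordinate sum $0$ or $1$, so $Q$ is convex in $\ZZZ^n$. Its only strict relations are
\[ w_{i,j}<u_{i,j},\qquad w_{i,j}<u_{i+1,j},\qquad w_{i,j}<u_{i,j+1}, \]
whenever the indices are in range.

For $1\leq a\leq r$, \emph{wall} $a$ consists of the three points $w_{2a-1,j}$. For $0\leq a\leq r$, \emph{room} $a$ consists of the points $u_{2a,j}$, $w_{2a,j}$ and $u_{2a+1,j}$ of $Q$. Each room is connected, and there are no relations between different rooms. Each point of wall $a$ lies below points of both rooms $a-1$ and $a$, and is comparable to no other points.

Choose \emph{terminals} $t_a=w_{2a-1,0}$ for $1\leq a\leq q$ in the first $q$ walls, and $t_0=w_{2r-1,0}$ in the last wall. For $1\leq b\leq m$, label the three points of wall $q+b$ with the three literals of the $b$-th clause. Write $\Lambda(J)$ for the set of labels occurring in $J\subseteq Q$.

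An interval $J$ of $Q$ is \emph{crossing} if it is an upset containing $t_0$ and some $t_a$ with $a\geq 1$. Being connected, a crossing interval meets every labelled wall. Hence $\Lambda(J)$ meets every clause.

Let $W=\field^q$. Let $W_1,\dots,W_q$ be subspaces spanned by standard basis vectors, and let $W_0$ be any subspace. Put $Z(x)=Z_{\{\lambda\}}$ if $x$ has label $\lambda$, and $Z(x)=Z$ if $x$ has no label. Define five modules over $Q$ by the following table.
\[
\begin{array}{c|ccc}
 & x\text{ not a terminal} & t_a\ (a\geq 1) & t_0\\ \hline
M & W\otimes(Z(x)\oplus Z') & W_a\otimes(Z\oplus 0) & W_0\otimes\Gamma\\
Y_1 & W\otimes Z(x) & W_a\otimes Z & 0\\
Y_2 & W\otimes Z(x) & 0 & W_0\otimes Z\\
Y_3 & W\otimes Z' & 0 & 0\\
Y' & W\otimes Z(x) & 0 & 0
\end{array}
\]
In each row, the points $u_{i,j}$ all carry the same space, which contains the other spaces in the row. The structure maps are the inclusions.

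The last four modules are interval-decomposable. Indeed, in each of these rows all the spaces are spanned by subsets of one basis; for $Y_2$, start from a basis of $W$ extending a basis of $W_0$. Each basis vector then spans the indicator module of an upset.

\subsection{A candidate resolution}
Put $Y=Y_1\oplus Y_2\oplus Y_3$, and write $\theta$ also for $\mathrm{id}_W\otimes\theta$. Consider the complex
\begin{equation}\label{eq:candidate}
0\longrightarrow Y'\xrightarrow{\ f\ } Y\xrightarrow{\ g\ } M\longrightarrow 0,
\end{equation}
where $f(y)=(-y,y,-\theta y)$ and $g(y_1,y_2,y_3)=(y_1+y_2,\ \theta y_2+y_3)$. For $J\subseteq Q$ put $W_J=\bigcap_{t_a\in J}W_a$, the empty intersection being $W$.

\begin{lem}\label{lem:candidate}
Let $J$ be an interval of $Q$. If $J$ is not crossing, then \eqref{eq:candidate} becomes exact under $\Hom(\field_J,-)$. If $J$ is crossing, then $\Hom(\field_J,Y')=\Hom(\field_J,Y)=0$ and
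\[ \Hom(\field_J,M)\cong W_J\otimes\bigl(Z_{\Lambda(J)}\cap\Ker\theta\bigr). \]
\end{lem}
\begin{proof}
One sees pointwise that $f$ is a kernel of $g$, so for the first claim only surjectivity is at issue. By (H3) we may assume that $J$ is an upset, and all $\Hom$ spaces are then intersections. Put $\Lambda=\Lambda(J)$.

If $J$ contains no terminal, then $\Hom(\field_J,M)=W\otimes(Z_\Lambda\oplus Z')$, which is the image of $\Hom(\field_J,Y_1\oplus Y_3)$. If $J$ contains terminals but not $t_0$, then $\Hom(\field_J,M)=W_J\otimes(Z_\Lambda\oplus0)$, which is the image of $\Hom(\field_J,Y_1)$. If its only terminal is $t_0$, then $\Hom(\field_J,M)=W_0\otimes\{(z,\theta z):z\in Z_\Lambda\}$, which is the image of $\Hom(\field_J,Y_2)$.

If $J$ is crossing, each of $Y',Y_1,Y_2,Y_3$ vanishes at some point of $J$. The formula for $M$ follows from $(Z\oplus 0)\cap\Gamma=\Ker\theta\oplus0$.
\end{proof}

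For a satisfying assignment $\alpha$, let $I_\alpha$ be obtained from $Q$ by deleting the terminals and the points labelled with false literals. It contains all rooms and meets every wall, so it is a connected upset. Its labels are exactly the true literals. Put $J_\alpha=I_\alpha\cup\{t_0,t_1\}$.

\begin{lem}\label{lem:bar}
Suppose that $W_0\cap W_1\neq0$. For each satisfying assignment $\alpha$, the interval cover of $M$ has a summand $\field_K$ with $J_\alpha\subseteq K$ and $\Lambda(K)=\Lambda(I_\alpha)$.
\end{lem}
\begin{proof}
Lemmas~\ref{lem:sat} and~\ref{lem:candidate} give a non-zero morphism $\field_{J_\alpha}\to M$. It factors through the cover, so some summand $\field_K$ admits non-zero morphisms $\field_{J_\alpha}\to\field_K\to M$. By (H3), $K$ is an upset containing $J_\alpha$, and so it is crossing. As $\Hom(\field_K,M)\neq0$, the same two lemmas show that $\Lambda(K)$ contains no opposite literals.
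\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}
Take
\[ W_a=\{w\in W: w_a=0\}\quad(1\leq a\leq q),\qquad W_0=\{w\in W: w_1+\dots+w_q=0\}. \]
Extend $M$ by zero to $\ZZZ^n$ and present it as follows. Take one generator for each basis vector of each $M(x)$, $x\in Q$. For each such generator and each unit vector $e_i$, take one relation in grade $x+e_i$, identifying the generator with its image in $M(x+e_i)$. There are $O(qm(q+m))$ generators and relations. All the subspaces in the table have bases with coordinates in $\{0,\pm1\}$, so the entries can be taken in this set. We read this presentation over $\RRR^n$. By Lemmas~\ref{lem:convex} and~\ref{lem:grid}, the minimal interval resolution can be computed over $Q$.

Suppose that $\varphi$ is unsatisfiable. By Lemmas~\ref{lem:sat} and~\ref{lem:candidate}, $\Hom(\field_J,M)=0$ for every crossing $J$. Thus \eqref{eq:candidate} is an interval resolution, which proves (1).

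Suppose that $\alpha$ satisfies $\varphi$. Put $I=I_\alpha$ and $\Lambda=\Lambda(I)$. The set $A=\{t_0,\dots,t_q\}$ is contained in $A_I$. For $S\subseteq A$, the upset $I\cup S$ is connected, so a compatible family of $M$ on it is constant. Hence the terms of $K_{I,A}(M)$ with $T\neq\emptyset$ vanish, and $K_{I,A}(M)$ is the Koszul complex of the cube
\[ F(S)=\bigcap_{x\in I\cup S}M(x),\qquad S\subseteq A. \]
Let $z$ span $Z_\Lambda\cap\Ker\theta$, and write $Z_\Lambda=\field z\oplus Z''$. Then
\[ F(\emptyset)=(W\otimes z)\oplus\bigl(W\otimes(Z''\oplus Z')\bigr). \]
Each $F(\{t_a\})$ is the sum of its intersections with these two summands, and the first intersection is $W_a\otimes z$. For $a=0$ this uses $\theta z=0$. So the cube $S\mapsto W_S$ is a direct summand of $F$.

The linear forms defining $W_0,\dots,W_q$ give an exact sequence of cubes
\[ 0\to W_S\to W\to\field^S\to D_S\to0, \]
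where the maps of the cube $\field^S$ are the projections. Any $q$ of these forms are independent. So $D_S=0$ for $S\neq A$, and $D_A\cong\field$. The constant cube $W$ has an acyclic Koszul complex. So does $\field^S$, being a sum of cubes each of which is constant in all directions but one. Therefore
\[ H_{q-1}(W_\bullet)\cong H_{q+1}(D_\bullet)\cong\field. \]
Thus $H_{q-1}(K_{I,A}(M))\neq0$, and Lemma~\ref{lem:koszul}(1) proves (2). \qed

\subsection{Proof of Theorem~\ref{thm:hard}}
(1) By Lemmas~\ref{lem:grid} and~\ref{lem:koszul}(2), we have $\pdint M>k$ exactly when $H_{k+1}(K_{I,A_I}(M|_G))\neq0$ for some interval $I\subseteq G$. This condition involves only $O(|G|^{k+2})$ spaces of the form (H1), so it can be checked in polynomial time once $I$ is given. The problem is therefore in coNP. Proposition~\ref{prop:reduction} with $q=k+2$ shows that it is coNP-hard for presentations.

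To obtain a multifiltration we use the standard realization, cf.~\cite{CZ}. Start with a vertex of grade $\min G$. Attach a loop at the grade of each generator. At the grade of each relation, attach a disc along a word representing that relation. The entries lie in $\{0,\pm1\}$, so this complex has a triangulation of polynomial size. Its first homology is $M$.

(2) Take $q=m^d$, where $d$ is a fixed integer with $(2+1/d)(1/2-\varepsilon)<1$. Then $N=O(q^{2+1/d})$. Hence $q-1\geq N^{1/2-\varepsilon}$ when $m$ is large, which can be arranged by repeating clauses.

(3) Take $q=3$. If $\varphi$ is unsatisfiable, the interval cover is a summand of $Y$. It then has polynomially many summands, and none of their supports contains both $t_0$ and $t_1$. If $\varphi$ is satisfiable, Lemma~\ref{lem:bar} gives a support containing both. Given an algorithm as in the statement, run it for the polynomial time that suffices in the unsatisfiable case. Then $\varphi$ is unsatisfiable exactly when the algorithm has stopped and has listed no support containing both points.

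(4) Take $q=1$ and $W_0=W_1=W=\field$. Let $\varphi$ have $m$ variables and only the clauses $p\vee\neg p\vee\neg p$. As before, $M$ gives a module over $\RRR^n$ with $N=O(m^2)$, and we may work over $Q$. By Lemma~\ref{lem:bar}, the cover has at least $2^m$ non-isomorphic summands.

Write $[L]$ for the functor $\Hom(-,L)$ on interval modules over $Q$. The image of $[Y]\to[M]$ has the projective resolution $0\to[Y']\to[Y]$. Let $H$ be the cokernel of this map. Non-zero morphisms $\field_{J_\alpha}\to M$ and signed inclusions give a complex
\[ 0\to\bigoplus_\alpha[\field_{I_\alpha}]\to\bigoplus_\alpha[\field_{I_\alpha\cup\{t_0\}}\oplus\field_{I_\alpha\cup\{t_1\}}]\to\bigoplus_\alpha[\field_{J_\alpha}]\to H\to0. \]
We check exactness at each interval $J$, which by (H3) we may assume to be an upset.

If $J$ is not crossing, then $H(\field_J)=0$. The part of the complex indexed by $\alpha$ is then zero or one of the exact sequences $0\to\field\to\field^2\to\field\to0$ and $0\to0\to\field\to\field\to0$.

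If $J$ is crossing, the first two terms vanish at $J$, and $J$ lies in at most one $J_\alpha$. By Lemmas~\ref{lem:sat} and~\ref{lem:candidate}, $H(\field_J)$ is a line spanned by the restriction of $\field_{J_\alpha}\to M$ if there is such an $\alpha$, and is zero otherwise.

So $H$ has projective dimension at most $2$. By the horseshoe lemma, so does $[M]$. \qed

\section{Case 2: upsets and intervals with few sources}\label{sec:easy}

We first solve a problem about families of subspaces, and then use it to locate the bars of a module.

\subsection{Subspace arrangements}
An \emph{arrangement} $\VV=(V;V_1,\dots,V_h)$ is a finite-dimensional vector space with $h$ subspaces. Morphisms are linear maps respecting the subspaces. For $S\subseteq\{1,\dots,h\}$ put $V_S=\bigcap_{i\in S}V_i$, with $V_\emptyset=V$. Over $R=\field[x_1,\dots,x_h]$, define the $\NNN^h$-graded module
\[ F(\VV)=\bigoplus_{a\in\NNN^h}V_{\{i\,:\,a_i=0\}}\,x^a\ \subseteq\ V\otimes R. \]
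It is isomorphic to the kernel of the map of free modules
\begin{align*}
\Psi\colon (V\otimes R)\oplus\bigoplus_i (V/V_i)\otimes R(-e_i)&\longrightarrow\bigoplus_i (V/V_i)\otimes R,\\
(v,(y_i)_i)&\longmapsto \bigl((v\bmod V_i)-x_iy_i\bigr)_i.
\end{align*}
In the source and target of $\Psi$, multiplication by $x_i$ is a bijection from degree $a$ to degree $a+e_i$ whenever $a_i\geq1$. The same then holds for the kernel and cokernel; that is, they are squarefree in the sense of~\cite{Yanagawa}. Computing $\Tor(-,\field)$ with the Koszul complex shows that their Betti degrees lie in $\{0,1\}^h$.

For $\sigma\subseteq\{1,\dots,h\}$, let $\beta_\sigma(\VV)$ be the dimension of $\bigoplus_j\Tor_j^R(F(\VV),\field)$ in the degree of $\prod_{i\notin\sigma}x_i$.

\begin{prop}\label{prop:arr}
Fix $k$. Given $\VV$, one can decide in polynomial time whether $\pd_RF(\VV)\leq k$. If this holds, then $\sum_\sigma\beta_\sigma(\VV)=O(h^{k+4}\dim V)$, and the sets $\sigma$ with $\beta_\sigma(\VV)\neq0$ can be listed in polynomial time.
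\end{prop}
\begin{proof}
Adding subspaces equal to $V$, we may assume that $r:=h-k-3\geq0$. Betti numbers are unchanged by field extension, so we may also assume that $\field$ has distinct non-zero elements $\lambda_1,\dots,\lambda_h$. For a finite field this requires an extension of degree $O(\log h)$, which exhaustive search finds in polynomial time.

Let $F=F(\VV)$, let $C$ be the cokernel of $\Psi$, and put
\[ \ell_j=\sum_{i=1}^h\lambda_i^{\,j-1}x_i,\qquad C_j=C/(\ell_1,\dots,\ell_j)C,\qquad R'=R/(\ell_1,\dots,\ell_r). \]
Then $R'$ is a polynomial ring in $k+3$ variables. The quotients are graded by total degree.

\smallskip
\emph{Step 1: the kernel of $\ell_{j+1}$ on $C_j$ has finite length.}
This kernel is a quotient of the Koszul homology $H_1(\ell_1,\dots,\ell_{j+1};C)$. Being multigraded, $C$ has a finite filtration whose factors are shifts of rings $R/\mathfrak p$, with $\mathfrak p$ generated by variables. Suppose that $R/\mathfrak p$ has $d$ variables. By the Vandermonde determinant, $\ell_1,\dots,\ell_{j+1}$ form a regular sequence on it if $j+1\leq d$, and generate its maximal graded ideal otherwise. In both cases $H_1$ has finite length. The claim follows from the long exact sequences of Koszul homology.

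\smallskip
\emph{Step 2: $\pd_RF\leq k$ if and only if $C_r$ has zero socle, and then $\ell_1,\dots,\ell_r$ is a regular sequence on $C$.}
We may assume $C\neq0$. Since $F$ is a second syzygy of $C$, the condition $\pd_RF\leq k$ is equivalent to $\pd_RC\leq k+2$. By the Auslander--Buchsbaum formula, this means $\depth C\geq r+1$.

If $\depth C_j>0$, then Step 1 shows that $\ell_{j+1}$ is injective on $C_j$, so $\depth C_{j+1}=\depth C_j-1$. This gives the forward implication and the regularity of the sequence.

For the converse it suffices to show that $\depth C_{j+1}>0$ implies $\depth C_j>0$, since the depth then drops by one at each of the $r$ steps. Let $T$ be the largest submodule of finite length of $C_j$. Its image in $C_{j+1}$ is zero, so each $t\in T$ can be written $t=\ell_{j+1}c$. By Step 1, the preimage of $T$ under multiplication by $\ell_{j+1}$ has finite length, so $c\in T$. Hence $T=\ell_{j+1}T$, and $T=0$.

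\smallskip
\emph{Step 3: the test.}
The Betti degrees of $C$ have total degree at most $h$, so its Castelnuovo--Mumford regularity is at most $h$. We use two standard facts~\cite[\S20.5]{Eisenbud}. Regularity does not increase on dividing by a linear form whose kernel has finite length. A graded submodule of finite length vanishes in all degrees above the regularity of the ambient module. Hence the socle of $C_r$ lies in degrees at most $h$.

The module $C_r$ is the cokernel of $\Psi\otimes R'$, and $R'$ has $O(h^{k+3})$ monomials of degree at most $h+1$. So the condition of Step 2 can be tested by linear algebra of polynomial size.

\smallskip
\emph{Step 4: the total Betti number.}
Suppose that the test succeeds. Then $\Tor_j^R(C,R')=0$ for $j>0$. Consequently $F\otimes R'=\Ker(\Psi\otimes R')$, and the minimal free resolution of $F$ specializes to that of this kernel over $R'$. Thus $\sum_\sigma\beta_\sigma(\VV)$ is the total dimension, in internal degrees at most $h$, of the Koszul homology of $\Ker(\Psi\otimes R')$ on the $k+3$ variables. It can be computed in polynomial time, and is at most
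\[ 2^{k+3}\,(h+1)\binom{h+k+3}{k+3}\dim V. \]

\smallskip
\emph{Step 5: the multidegrees.}
For $\tau\subseteq\{1,\dots,h\}$, let $\VV^\tau=(V_\tau;(V_\tau\cap V_i)_i)$. The part of $F(\VV^\tau)$ in degree $a$ is the part of $F$ in the degree obtained from $a$ by setting the coordinates in $\tau$ to zero. This operation is an exact functor on $\NNN^h$-graded modules. It fixes the free module generated in the degree of $\prod_{i\notin\sigma}x_i$ if $\tau\subseteq\sigma$, and kills it otherwise. So it takes the minimal resolution of $F$ to that of $F(\VV^\tau)$. Therefore $\pd_RF(\VV^\tau)\leq k$, and Step 4 applied to $\VV^\tau$ computes
\[ c(\tau)=\sum_{\sigma\supseteq\tau}\beta_\sigma(\VV). \]
Suppose that some of the non-zero $\beta_\sigma(\VV)$ have been found, and let $c'$ be $c$ with their contributions subtracted. If $c'(\emptyset)=0$, the list is complete. Otherwise, start from $\tau=\emptyset$ and add elements one at a time, keeping $c'(\tau)>0$, for as long as possible. The final set $\tau$ is new and satisfies $\beta_\tau(\VV)=c'(\tau)>0$. Each round uses $O(h^2)$ values of $c$, and Step 4 bounds the number of rounds.
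\end{proof}

\subsection{From modules to arrangements}
Call $\VV$ \emph{split} if $V$ has a basis such that every $V_i$ is spanned by a subset of it. The \emph{type} of a basis vector $v$ is $\sigma=\{i:v\in V_i\}$. In this case $F(\VV)$ is free, with a generator $v\prod_{i\notin\sigma}x_i$ for each basis vector.

\begin{lem}\label{lem:functor}
Let $\II$ be a collection of intervals of a finite poset $P$. Let $\Phi$ be a linear functor from finite-dimensional modules over $P$ to arrangements. Assume that:
\begin{enumerate}
\item for each $S$, the functor $L\mapsto\Phi(L)_S$ is represented by a direct sum of modules $\field_J$ with $J\in\II$;
\item $\Phi(\field_J)$ is split for every $J\in\II$.
\end{enumerate}
Then $\pd_RF(\Phi(M))\leq\pd_\II M$. Moreover, if $\sigma$ occurs as a type in $\Phi(\field_J)$ for exactly one bar $J$ of $M$, then $\beta_\sigma(\Phi(M))\neq0$.
\end{lem}
\begin{proof}
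Let $X_\bullet$ be the minimal $\II$-resolution of $M$. By the two assumptions, $F(\Phi(X_\bullet))$ is a free resolution of $F(\Phi(M))$. Tensor it with $\field$ and take the part in the degree of $\prod_{i\notin\sigma}x_i$. Only the copies of $\field_J$ contribute. The differentials between them vanish by minimality, so the homology is non-zero.
\end{proof}

\begin{lem}\label{lem:list}
Fix $k$ and $s$. Let $P$ be a finite grid, and let $\II$ consist of its non-empty upsets or of its intervals with at most $s$ sources. Given a module $M$ over $P$, one can in polynomial time either conclude that $\pd_\II M>k$, or compute a list $\JJ\subseteq\II$ containing all bars of $M$.
\end{lem}
\begin{proof}
In each case we define polynomially many functors $\Phi$ as in Lemma~\ref{lem:functor}, with subspaces indexed by the points of $P$. We apply Proposition~\ref{prop:arr} to each $\Phi(M)$. If one of the tests fails, then $\pd_\II M>k$. Otherwise we obtain the list $\mathcal S$ of all $\sigma\subseteq P$ such that $\beta_\sigma(\Phi(M))\neq0$ for some $\Phi$.

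\smallskip
\emph{At most $s$ sources.} For each upset $U$ generated by at most $s$ points, let $\Phi_U(L)$ be the space $\Hom(\field_U,L)$ with the subspaces $\{f:f_x=0\}$, $x\in P$. Then
\[ \Phi_U(L)_S=\Hom\bigl(\field_{U\setminus(S\cap U)^+},L\bigr). \]
The components of a downset of $U$ have at most $s$ sources, so assumption (1) holds. The basis vectors $1_C$ in (H2) have disjoint supports. Hence $\Phi_U(\field_J)$ is split, and $1_C$ has type $P\setminus C$.

Let $I$ be a bar of $M$. Among the bars that contain $I$ as an upset, choose one, $J$, that is maximal under inclusion. Put $U=J^+$ and $\sigma=P\setminus J$. Then $\sigma$ occurs in $\Phi_U(\field_J)$. Suppose that it also occurs in $\Phi_U(\field_K)$ for a bar $K$. Then $J$ is a component of $U\cap K$, hence an upset of $K$. So $I$ is an upset of $K$, and $K=J$ by maximality.

Lemma~\ref{lem:functor} now gives $\sigma\in\mathcal S$, and $I=I^+\cap J=I^+\setminus\sigma$. We can therefore take for $\JJ$ the members of $\II$ of the form $U'\setminus\sigma$, where $\sigma\in\mathcal S$ and $U'$ is an upset generated by at most $s$ points.

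\smallskip
\emph{Upsets.} Let $\Phi(L)$ be the space $V=\bigoplus_{y\in P}L(y)$ with the subspaces
\[ V_x=\{v\in V: v_y=L(x\leq y)(v_x)\text{ for all }y\geq x\},\qquad x\in P. \]
Then $V_S=\Hom(\field_{S^+},L)\oplus\bigoplus_{y\notin S^+}\Hom(\field_{y^+},L)$, so assumption (1) holds.

Let $L=\field_J$ for a non-empty upset $J$, which necessarily contains $\max P$. Then $V$ has the basis consisting of $1_J$ and the vectors $1_{\{y\}}$ with $y\in J\setminus\{\max P\}$. If $x\in J$, the space $V_x$ consists of the functions on $J$ that are constant on $x^+$. It is spanned by $1_J$ and the $1_{\{y\}}$ with $y\notin x^+$. If $x\notin J$, it consists of the functions vanishing on $J\cap x^+$, and is spanned by the $1_{\{y\}}$ with $y\notin x^+$. So $\Phi(\field_J)$ is split. The type of $1_J$ is $J$, and that of $1_{\{y\}}$ is $P\setminus y^-$.

By Lemma~\ref{lem:functor}, every bar lies in $\mathcal S$ or has the form $P\setminus y^-$. We take for $\JJ$ the non-empty upsets among these sets.
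\end{proof}

\subsection{Proof of Theorem~\ref{thm:easy}}
By Lemma~\ref{lem:grid}, we may work over a grid $P$ of polynomial size. For hooks and rectangles let $\JJ=\II$, which has $O(|P|^2)$ members. For the other two collections apply Lemma~\ref{lem:list}. Unless it reports that $\pd_\II M>k$, add the principal upsets to the list $\JJ$ that it returns.

Now $\JJ\subseteq\II$ contains the bars of $M$ in all degrees. So the minimal $\II$-resolution of $M$ is also its minimal $\JJ$-resolution. Compute its terms $X_0,\dots,X_k$ and the maps between them by the construction of Section~\ref{sec:rel}, using $\JJ$ in \eqref{eq:cover}.

Each round is linear algebra of polynomial size. Indeed, $\dim\Hom(\field_I,L)$ is at most the total dimension of $L$, so a round multiplies the total dimension by at most $|\JJ|\,|P|$. The number of rounds is fixed, so the whole computation takes polynomial time. Finally, $\pd_\II M\leq k$ if and only if the last kernel is zero, and in that case we have computed the whole minimal resolution. \qed

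\end{document}
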